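\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\ytableausetup{boxsize=1.8em,centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\las}{\mathfrak{L}}
\newcommand{\SVT}{\mathrm{SVT}}
\newcommand{\RSVT}{\mathrm{RSVT}}
\newcommand{\GZ}{\mathrm{GZ}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[Evacuation of set-valued tableaux]{Evacuation of set-valued tableaux and bijections for Lascoux polynomials}
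\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sch\"utzenberger's evacuation is an involution on semistandard Young tableaux that reverses weights and exchanges right keys with left keys. We construct an involution with the same properties on set-valued tableaux. It is assembled from new Bender--Knuth involutions, designed to respect a sorting network that computes keys. As a result we obtain a weight-preserving bijection between the set-valued and the reverse set-valued tableau rules for Lascoux polynomials, which solves a problem of Yu, and we place these two rules in a family of $2^{n-1}$ rules. The same network reads the right key of a set-valued tableau from its cell in the Gelfand--Zetlin polytope, which answers a question of Smirnov.
\end{abstract}

\maketitle

%
\section{Introduction}
%
\label{sec:introduction}

Key polynomials are the characters of Demazure modules for the general linear group \cite{Dem74}. Lascoux and Sch\"utzenberger \cite{LS90} attached to each semistandard Young tableau a \emph{right key} $K_+$ and a \emph{left key} $K_-$, and either one can be used to compute these characters:
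\[ \kappa_{\alpha} = \sum_{K_+(P)\le \key(\alpha)} x^{\wt(P)}
\hspace{1em}\text{and}\hspace{1em}
\kappa_{\alpha} = \sum_{K_-(Q)\le \key(\alpha)} x^{\wt(Q)}, \]
where $P$ runs over semistandard tableaux and $Q$ over reverse semistandard tableaux. The two sums agree term by term because of Sch\"utzenberger's \emph{evacuation}, which reverses the weight of a tableau and turns its right key into its left key. A third formula, due to Kiritchenko, Smirnov and Timorin \cite{KST12}, sums over the integer points in a union of \emph{dual Kogan faces} of the Gelfand--Zetlin polytope. Fujita \cite{Fuj22} matched those points with the elements of the Demazure crystal.

The \emph{Lascoux polynomials} \cite{Las04} are the $K$-theoretic analogs of key polynomials. They include the symmetric Grothendieck polynomials, which Buch \cite{Buc02} expressed as sums over \emph{set-valued tableaux}. All three formulas above have been lifted to this setting. Building on work of Buciumas, Scrimshaw and Weber \cite{BSW20}, Shimozono and Yu \cite{SY23} gave a rule using left keys of reverse set-valued tableaux, and Pan and Yu \cite{PY23} connected it bijectively with $K$-Kohnert diagrams. Yu \cite{Yu23} gave a rule using right keys of set-valued tableaux. Presnova and Smirnov \cite{PS24} gave a rule in which integer points are replaced by cells of a subdivision of the Gelfand--Zetlin polytope.

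The bijections among the three formulas have not been lifted along with them. At the end of \cite{Yu23}, Yu asks for a weight-preserving bijection between his tableaux and those of Shimozono and Yu, and to our knowledge none has been given. The two keys involved are rather different, since the left key ignores all but one entry of each cell and the right key can depend on all of them. There are natural weight-reversing maps on set-valued tableaux, coming from the Bender--Knuth involutions of Ikeda and Shimazaki \cite{IS14} and from the crystal of Monical, Pechenik and Scrimshaw \cite{MPS21}, but both already give the wrong key for the shape $(2,1)$.

On the polyhedral side, Smirnov \cite{Smi26} recently found a bijection between all set-valued tableaux of a given shape and the cells that contribute to the symmetric Grothendieck polynomial. He asks whether it carries Yu's condition on the right key to the condition of lying in the dual Kogan faces.

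Here we settle both problems. In Section~\ref{sec:keys} we show that the right key of a set-valued tableau depends only on which letters occur in which rows, and that it is the output of a sorting network built from the tableau one letter at a time. In Section~\ref{sec:involutions} we define new Bender--Knuth involutions, prove that they intertwine this network with a second one that computes the left key, and combine them into an evacuation for set-valued tableaux. This involution exchanges the two keys simultaneously, which is more than is needed to compare the two rules. In Section~\ref{sec:lascoux} we deduce the bijection requested by Yu, obtain $2^{n-1}$ rules for Lascoux polynomials in $n$ variables of which the two known tableau rules are the extremes, and answer Smirnov's question affirmatively.

%
\section{Keys}
%
\label{sec:keys}

Fix $n\ge1$ and write $[n]=\{1,\ldots,n\}$. A \newword{partition with $k$ parts} is a weakly decreasing sequence of $k$ nonnegative integers, so that zero parts are counted. We draw diagrams in English notation, with row $1$ on top, and $\lambda'_c$ is the length of column $c$ of $\lambda$. All tableaux have entries in $[n]$. The \newword{column word} of a semistandard tableau reads the columns from left to right, each from bottom to top.

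A \newword{key} is a semistandard tableau in which each column contains the next. We identify a key with its sequence of column sets, and we compare keys of the same shape entrywise. For a weak composition $\alpha=(\alpha_1,\ldots,\alpha_n)$, column $c$ of $\key(\alpha)$ is $\{i : \alpha_i\ge c\}$. For a permutation $w=w_1\cdots w_n$ and a partition $\lambda$ with $n$ parts, $w\lambda$ is the weak composition with $\lambda_r$ in position $w_r$. Thus column $c$ of $\key(w\lambda)$ consists of the first $\lambda'_c$ letters of $w$. For a key $K$, we obtain $K^*$ by replacing each letter $k$ with $n+1-k$.

For the \newword{right key} $K_+(P)$, the \newword{left key} $K_-(P)$ and the \newword{evacuation} $\mathrm{evac}(P)$ of a semistandard tableau $P$ we refer to \cite{LS90} and \cite[Appendix~A]{Ful97}. We use three standard facts.
\begin{enumerate}
\item[(F1)] The number of entries greater than $m$ in column $c$ of $K_+(P)$ is the maximal length of a strictly decreasing subword, with all letters greater than $m$, of the column word of columns $c,c+1,\ldots$ of $P$.
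\item[(F2)] We have $K_+(\mathrm{evac}(P)) = K_-(P)^*$.
\item[(F3)] We have $\mathrm{evac} = t_1(t_2t_1)\cdots(t_{n-1}\cdots t_2t_1)$, where the $t_i$ are the Bender--Knuth involutions and the rightmost factor acts first \cite{KB95}.
\end{enumerate}
To see (F1), recall that column $c$ of $K_+(P)$ is the last column of the southeast-justified tableau Knuth equivalent to columns $c,c+1,\ldots$ of $P$. Its entries greater than $m$ again form a southeast-justified tableau. Restriction to these letters preserves Knuth equivalence, and Knuth equivalence preserves the length of a longest strictly decreasing subword. Descriptions of this kind appear in \cite{SY23,Yu23,LP26}. Fact (F2) holds because reversing and complementing words takes the Knuth class of $P$ to that of $\mathrm{evac}(P)$ and exchanges first and last columns.

\begin{definition}[\cite{Buc02}]
  A \newword{set-valued tableau} $T$ of shape $\lambda$ assigns a nonempty subset of $[n]$ to each cell of $\lambda$ so that every \newword{selection} of one entry from each cell is a semistandard tableau.
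\end{definition}

We write $\SVT_n(\lambda)$ for the set of these tableaux, where $\lambda$ has $n$ parts. The \newword{weight} $\wt(T)$ has $k$th coordinate $\wt_k(T)$ equal to the number of cells containing $k$, and the \newword{excess} is $\ex(T)=\sum_k\wt_k(T)-|\lambda|$. The selection of all smallest entries is $\min T$, and the remaining entries are called \newword{extra}.

\begin{definition}[\cite{Yu23,SY23}]
  The \newword{right key} $K_+(T)$ of a set-valued tableau is the entrywise maximum of $K_+(P)$ over all selections $P$ of $T$. The \newword{left key} is $K_-(T)=K_-(\min T)$.
  \label{def:keys}
\end{definition}

Shimozono and Yu define the left key with the alphabet reversed, a point we return to in Section~\ref{sec:lascoux}. Fig.~\ref{fig:keys} shows our running example, with $n=4$.

\begin{figure}[ht]
  \begin{displaymath}
    T=\ytableaushort{11{24},2{34}} \qquad
    K_+(T)=\ytableaushort{224,44} \qquad
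    K_-(T)=\ytableaushort{111,22}
  \end{displaymath}
  \caption{\label{fig:keys}A set-valued tableau of weight $(2,2,1,2)$ and its two keys. A cell labeled $24$ contains the set $\{2,4\}$.}
\end{figure}

We first show that columns play no role in the right key. The \newword{support} of $T$ is
\[ \supp(T) = \{(r,k) : k \text{ occurs in row } r \text{ of } T\} \cup \{(r,r) : r\in[n]\}, \]
and a \newword{chain} is a sequence of pairs that strictly increases in both coordinates.

\begin{lemma}
  For $T\in\SVT_n(\lambda)$, the number of entries greater than $m$ in column $c$ of $K_+(T)$ is the maximal length of a chain of pairs $(r,k)\in\supp(T)$ with $r\le\lambda'_c$ and $k>m$.
  \label{lem:support}
\end{lemma}

\begin{proof}
  By Definition~\ref{def:keys}, the number in question is the maximum, over all selections $P$, of the length described in (F1). A strictly decreasing subword of the column word of $P$ moves weakly right, and hence strictly up. If it lies in columns $c,c+1,\ldots$, then it uses only rows $r\le\lambda'_c$. Read backward, it gives a chain of the stated kind.

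  Conversely, take such a chain $(r_1,k_1),\ldots,(r_p,k_p)$. Let $c_i$ be a column with $k_i\in T(r_i,c_i)$. If there is none, then $k_i=r_i$ and we set $c_i=0$. Put $d_i=\max(c,c_i,c_{i+1},\ldots,c_p)$. The cell $(r_i,d_i)$ exists, because it is weakly above $(r_p,c)$ or weakly above one of the cells $(r_j,c_j)$ with $j\ge i$. Let $e_i=k_i$ if $d_i=c_i$, and otherwise let $e_i$ be any entry of $T(r_i,d_i)$. Rows weakly increase and the entries of row $r$ are at least $r$, so $e_i\ge k_i>m$.

  If $d_i=d_{i+1}$, then $e_i<e_{i+1}$ because columns strictly increase. If $d_i>d_{i+1}$, then $d_i=c_i$, and so $e_i=k_i<k_{i+1}\le e_{i+1}$. The chosen cells lie in distinct rows, so some selection $P$ uses all of the $e_i$. Then $e_p\cdots e_1$ is a subword as in (F1).
\end{proof}

A semistandard tableau is a sequence of horizontal strips. For set-valued tableaux, each strip must also record the rows that receive an extra entry.

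\begin{definition}
  A \newword{marked strip} of level $k$ is a triple $\sigma=(\mu,\lambda,U)$, where $\mu$ and $\lambda$ are partitions with $k-1$ and $k$ parts,
  \[ \lambda_r\ge\mu_r\ge\lambda_{r+1} \ \text{ for } r\in[k-1],
  \qquad\text{and}\qquad U\subseteq\{r\in[k-1] : \mu_r>\lambda_{r+1}\}. \]
  We say that $\sigma$ goes from $\mu$ to $\lambda$, and its \newword{weight} is $|\lambda|-|\mu|+|U|$.
  \label{def:strip}
\end{definition}

Given $T\in\SVT_n(\lambda)$, let $\nu^k$ be the shape, with $k$ parts, of the entries of $\min T$ that are at most $k$. Let $U_k$ be the set of rows in which $k$ is an extra entry. An extra $k$ in row $r$ can only occupy the cell in column $\nu^{k-1}_r$, and it can be placed there exactly when $\nu^{k-1}_r>\nu^k_{r+1}$. This gives the encoding by marked Gelfand--Zetlin patterns used in \cite{BSW20}, a detailed proof of which is in \cite[Section~3.1]{Smi26}.

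\begin{proposition}[\cite{BSW20,Smi26}]
  Setting $\sigma_k=(\nu^{k-1},\nu^k,U_k)$ gives a bijection from $\SVT_n(\lambda)$ to the sequences $(\sigma_1,\ldots,\sigma_n)$ of consecutive marked strips that go from the empty partition to $\lambda$. The weight of $\sigma_k$ is $\wt_k(T)$.
  \label{prop:strips}
\end{proposition}

We identify $T$ with this sequence from now on.

The \newword{sorting operator} $\theta_r$ acts on a word with distinct letters by putting the letters in positions $r$ and $r+1$ in increasing order. We write these operators on the right, so that products are applied from left to right. They satisfy the $0$-Hecke relations
\begin{equation}
  \theta_r^2=\theta_r,\qquad \theta_r\theta_{r+1}\theta_r=\theta_{r+1}\theta_r\theta_{r+1},\qquad \theta_r\theta_s=\theta_s\theta_r \ \text{ for } |r-s|\ge2.
  \label{e:hecke}
\end{equation}
For a statement $X$, let $\chi(X)$ be $1$ if $X$ is true and $0$ otherwise.

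\begin{definition}
  For a marked strip $\sigma=(\mu,\lambda,U)$ of level $k$ and for $r\in[k-1]$, set
  \[ a_r=\chi(\mu_r=\lambda_r \text{ and } r\notin U), \qquad b_r=\chi(\mu_r=\lambda_{r+1}). \]
  For a word $w$ of length $k-1$, a letter $z$ larger than all letters of $w$, and a letter $y$ smaller than all letters of $w$, define
  \[ R^z_{\sigma}(w) = (z,w)\,\theta_1^{a_1}\theta_2^{a_2}\cdots\theta_{k-1}^{a_{k-1}},
  \qquad
  L^y_{\sigma}(w) = (w,y)\,\theta_{k-1}^{b_{k-1}}\cdots\theta_2^{b_2}\theta_1^{b_1}. \]
  The \newword{right permutation} and \newword{left permutation} of $T=(\sigma_1,\ldots,\sigma_n)$ are
  \[ w(T) = R^n_{\sigma_n}\cdots R^2_{\sigma_2}R^1_{\sigma_1}(\varnothing),
  \qquad
  v(T) = L^1_{\sigma_n}\cdots L^{n-1}_{\sigma_2}L^n_{\sigma_1}(\varnothing). \]
  \label{def:RL}
\end{definition}

For the strip $\sigma_k$ we have $a_r=1$ exactly when $k$ is absent from row $r$. The operators $L$ do not see marks, so $v(T)=v(\min T)$. Networks of this kind underlie the colored five-vertex models of \cite{BBBG21,BSW20}.

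\begin{example}
  For the tableau in Fig.~\ref{fig:keys}, the shapes $\nu^1,\ldots,\nu^4$ are $(2)$, $(3,1)$, $(3,2,0)$, $(3,2,0,0)$, and the only marks are $U_4=\{1,2\}$. The operators $R$ produce in turn the words $1$, $21$, $321\,\theta_1=231$ and $4231\,\theta_3=4213$. Thus $w(T)=4213$.
  \label{ex:RL}
\end{example}

Say that a word $w$ is \newword{$\lambda$-sorted} if $w_r<w_{r+1}$ whenever $\lambda_r=\lambda_{r+1}$.

\begin{lemma}
  If $\sigma=(\mu,\lambda,U)$ and $w$ is $\mu$-sorted, then $R^z_\sigma(w)$ is $\lambda$-sorted.
  \label{lem:sorted}
\end{lemma}

\begin{proof}
  Suppose $\lambda_r=\lambda_{r+1}$. Then $\mu_r=\lambda_r$ and $r\notin U$, so $\theta_r$ is applied. If $c$ is the letter in position $r$ just before this, then $\theta_r$ leaves $\min(c,w_r)$ in position $r$, where it stays, and $\max(c,w_r)$ in position $r+1$. Only $\theta_{r+1}$ can change the latter. If it is applied, then $\mu_{r+1}=\lambda_{r+1}=\mu_r$, and so $w_r<w_{r+1}$. In either case the final letter in position $r+1$ is at least $w_r$, and hence exceeds the letter in position $r$.
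\end{proof}

The next proof uses the recursion for longest common subsequences, whose connection with sorting networks is familiar in string comparison \cite{Tis08}.

\begin{theorem}
  For $T\in\SVT_n(\lambda)$, the permutation $w(T)$ is $\lambda$-sorted and
  \[ K_+(T)=\key(w(T)\lambda). \]
  \label{thm:right}
\end{theorem}

\begin{proof}
  The first claim follows from Lemma~\ref{lem:sorted}. For the second, fix $m$. For $m\le k\le n$ and $0\le \ell\le k$, let $\rho_k(\ell)$ be the maximal length of a chain of pairs $(r,i)\in\supp(T)$ with $r\le\ell$ and $m<i\le k$. For $k>m$ and $\ell\ge1$,
  \begin{equation}
    \rho_k(\ell) = \begin{cases}
      1+\rho_{k-1}(\ell-1) & \text{if } (\ell,k)\in\supp(T),\\
      \max\big(\rho_k(\ell-1),\rho_{k-1}(\ell)\big) & \text{otherwise.}
    \end{cases}
    \label{e:lcs}
  \end{equation}
  The second case occurs exactly when $\ell<k$ and $a_\ell=1$ for the strip $\sigma_k$.

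  Let $w^k$ be the word obtained after the first $k$ operators $R$. We claim that $\rho_k(\ell)$ is the number of letters greater than $m$ among the first $\ell$ letters of $w^k$. For $k=m$ both numbers are $0$. Let $k>m$, and write $S(\ell)$ for the number of letters greater than $m$ among the first $\ell$ letters of the current word during the computation of $w^k$. By induction, the initial word $(k,w^{k-1})$ has $S(\ell)=1+\rho_{k-1}(\ell-1)$ for $\ell\ge1$.

  The operator $\theta_\ell$ changes only $S(\ell)$, which it replaces with $\max(S(\ell-1),S(\ell+1)-1)$. At the time it is applied, $S(\ell-1)$ has reached its final value and $S(\ell+1)-1=\rho_{k-1}(\ell)$. So the final values of $S$ satisfy \eqref{e:lcs}, which proves the claim.

  Taking $k=n$ and $\ell=\lambda'_c$, Lemma~\ref{lem:support} shows that $K_+(T)$ and $\key(w(T)\lambda)$ have equally many entries greater than $m$ in column $c$. This holds for all $m$ and $c$.
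\end{proof}

%
\section{Involutions}
%
\label{sec:involutions}

The classical Bender--Knuth involution fixes two partitions $\nu$ and $\lambda$ that are two strips apart, and reflects each part of the middle partition within the interval available to it. We need to decide how the marks travel.

Consider consecutive marked strips $\sigma=(\nu,\mu,I)$ and $\sigma'=(\mu,\lambda,O)$, where $\nu$ has $k\ge0$ parts. Set $\nu_0=\infty$ and $\nu_{k+1}=0$. For fixed $\nu$ and $\lambda$, the conditions on $\mu$ are
\[ l_r\le\mu_r\le u_r \ \text{ for } r\in[k+1], \quad\text{where}\quad l_r=\max(\nu_r,\lambda_{r+1}),\quad u_r=\min(\nu_{r-1},\lambda_r). \]
Call an index $r$ \newword{open} if $\nu_r>\lambda_{r+1}$, and \newword{closed} otherwise. Thus $0$ is open and $k+1$ is closed.

If $r\in[k]$ is open, then $r\in I$ and $r\in O$ are both allowed for every $\mu$. If $r$ is closed, then $l_r=\lambda_{r+1}$, so $r\in O$ is allowed exactly when $\mu_r>l_r$. If $r\in[k]$ is closed, then also $u_{r+1}=\nu_r$, so $r\in I$ is allowed exactly when $\mu_{r+1}<u_{r+1}$.

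The triple $(\mu,I,O)$ therefore splits into independent \newword{blocks}, one for each $r\in[k+1]$. Block $r$ has \newword{width} $d=u_r-l_r$ and consists of
\[ \begin{array}{ll}
  j=\mu_r-l_r, & p=\chi(r\in O),\\[2pt]
  q=\chi(r\in I) \ \text{ if $r$ is open}, \qquad & m=\chi(r-1\in I) \ \text{ if $r-1$ is closed}.
\end{array} \]
Its \newword{type} is OO, OC, CC or CO, according to whether $r-1$ and $r$, in that order, are open or closed.

\begin{definition}
  The map $\tau$ on pairs $(\sigma,\sigma')$ of consecutive marked strips fixes $\nu$ and $\lambda$ and acts on each block as follows.
  \[ \begin{array}{c|l|l|l}
    \text{type} & \text{block} & \text{constraints} & \text{image}\\ \hline
    \text{OO} & (j,p,q) & 0\le j\le d & (d-j,\,q,\,p)\\
    \text{OC} & (j,p) & p\le j\le d & (d-j+p,\,p)\\
    \text{CC} & (j,p,m) & p\le j\le d-m & (d-j,\,m,\,p)\\
    \text{CO} & (j,p,q,m) & 0\le j\le d-m & \iota\varphi\iota(j,p,q,m)
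  \end{array} \]
  Here $\varphi(j,p,q,m)=(d-j-m,\,q,\,p,\,m)$, and $\iota$ interchanges $q$ and $m$ when $j=0<d$ and does nothing otherwise. For $i\in[n-1]$, the \newword{Bender--Knuth involution} $t_i$ on $\SVT_n(\lambda)$ applies $\tau$ to $(\sigma_i,\sigma_{i+1})$.
  \label{def:tau}
\end{definition}

\begin{example}
  Let $\nu=(2,1)$, $\mu=(3,2,0)$, $\lambda=(3,2,0,0)$, $I=\varnothing$ and $O=\{1,2\}$. The open indices are $0$ and $2$. Blocks $1$ and $3$ have type OC and are fixed. Block $2$ has type CO and width $1$, and $\iota,\varphi,\iota$ act on it by
  \[ (1,1,0,0)\mapsto(1,1,0,0)\mapsto(0,0,1,0)\mapsto(0,0,0,1). \]
  The image has middle partition $(3,1,0)$, and both of its sets of marks equal $\{1\}$. This is the step $t_3$ in Fig.~\ref{fig:ev}.
\end{example}

\begin{proposition}
  The map $\tau$ is an involution that interchanges the weights of the two strips. On strips without marks it is the classical Bender--Knuth involution.
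  \label{prop:tau}
\end{proposition}

\begin{proof}
  The maps in the first three lines of the table, as well as $\varphi$ and $\iota$, preserve the constraints and are involutions. Hence so is $\iota\varphi\iota$.

  Since $l_r+u_{r+1}=\nu_r+\lambda_{r+1}$ for $r\in[k]$, while $u_1=\lambda_1$ and $l_{k+1}=\lambda_{k+2}$, the numbers $\sum_r l_r-|\nu|$ and $|\lambda|-\sum_r u_r$ have a common value $C$. Reading absent coordinates as $0$ and summing over blocks, the weights of $\sigma$ and $\sigma'$ are
  \[ C+\sum(j+q+m) \qquad\text{and}\qquad C+\sum(d-j+p). \]
  The first three maps and $\varphi$ interchange $j+q+m$ with $d-j+p$, and $\iota$ preserves both. Without marks, all four maps are $j\mapsto d-j$.
\end{proof}

The purpose of Definition~\ref{def:tau} is to make $R$ and $L$ commute. The algebra behind this is a term-by-term form of the Yang--Baxter computations of Fomin and Kirillov \cite{FK94}.

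\begin{lemma}
  Let $e_r,f_r,\tilde e_r,\tilde f_r\in\{0,1\}$ for $r\in[N]$, and call $r$ \newword{active} if $\max(e_r,f_r)=1$. Suppose that
  \begin{enumerate}
  \item[(i)] $\max(e_r,f_r)=\max(\tilde e_r,\tilde f_r)$ for all $r$, and
  \item[(ii)] $e_r=\tilde f_{r-1}$ and $f_r=\tilde e_{r-1}$ whenever $r-1$ and $r$ are both active.
  \end{enumerate}
  Then
  \[ \theta_N^{e_N}\cdots\theta_1^{e_1}\;\theta_1^{f_1}\cdots\theta_N^{f_N}
  \;=\; \theta_1^{\tilde e_1}\cdots\theta_N^{\tilde e_N}\;\theta_N^{\tilde f_N}\cdots\theta_1^{\tilde f_1}. \]
  \label{lem:hecke}
\end{lemma}

\begin{proof}
  Let $V_{a,b}$ and $\Lambda_{a,b}$ be the left and right sides with only the indices $a\le r\le b$ retained. We show $V_{a,b}=\Lambda_{a,b}$ by induction on $b-a$. For $b=a$ this follows from (i) and $\theta_a^2=\theta_a$. The same is true for $b=a+1$ if $a$ or $b$ is inactive. If $b=a+1$ and both are active, then by (ii) the claim reads
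  \[ \theta_b^{e_b}\theta_a\theta_b^{f_b}=\theta_a^{f_b}\theta_b\theta_a^{e_b}. \]
  This is trivial when $e_b+f_b=1$ and is the braid relation when $e_b=f_b=1$.

  For $b\ge a+2$, the operators $\theta_a$ and $\theta_b$ commute, and induction gives
  \begin{align*}
    V_{a,b} &= \theta_b^{e_b}\,\Lambda_{a,b-1}\,\theta_b^{f_b}
    = \theta_a^{\tilde e_a}\theta_b^{e_b}\,\Lambda_{a+1,b-1}\,\theta_b^{f_b}\theta_a^{\tilde f_a}\\
    &= \theta_a^{\tilde e_a}\,V_{a+1,b}\,\theta_a^{\tilde f_a}
    = \theta_a^{\tilde e_a}\,\Lambda_{a+1,b}\,\theta_a^{\tilde f_a} = \Lambda_{a,b}. \qedhere
  \end{align*}
\end{proof}

\begin{theorem}
  Let $\tau(\sigma,\sigma')=(\tilde\sigma,\tilde\sigma')$, where $\sigma$ starts at $\nu$. Let $w$ be a $\nu$-sorted word, and let $y<z$ be letters such that all letters of $w$ lie strictly between them. Then
  \[ R^z_{\sigma'}\big(L^y_{\sigma}(w)\big) = L^y_{\tilde\sigma'}\big(R^z_{\tilde\sigma}(w)\big). \]
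  \label{thm:local}
\end{theorem}

\begin{proof}
  We keep the notation above and put a tilde on data belonging to the image under $\tau$. By Definition~\ref{def:RL}, the two sides result from applying to the word $(z,w,y)$ the two products in Lemma~\ref{lem:hecke}, with $N=k+1$ and
  \begin{align*}
    e_r&=\chi(\mu_r=\nu_{r-1}), & f_r&=\chi(\mu_r=\lambda_r \text{ and } r\notin O),\\
    \tilde e_r&=\chi(r\le k,\ \tilde\mu_r=\nu_r \text{ and } r\notin\tilde I), & \tilde f_r&=\chi(\tilde\mu_r=\lambda_{r+1}).
  \end{align*}
  In the coordinates of block $r$, these exponents satisfy
  \begin{equation}
    \begin{array}{lll}
      r-1 \text{ open:} & e_r=0, & f_r=\chi(j=d,\ p=0),\\[2pt]
      r-1 \text{ closed:} & e_r=\chi(j=d), & f_r\le e_r,\\[2pt]
      r \text{ open:} & \tilde f_r=0, & \tilde e_r=\chi(\tilde\jmath=0,\ \tilde q=0),\\[2pt]
      r \text{ closed:} & \tilde f_r=\chi(\tilde\jmath=0),\quad & \tilde e_r\le\tilde f_r.
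    \end{array}
    \label{e:exponents}
  \end{equation}

  We first make one adjustment. Suppose block $r$ has type CO and width $0$. Then $2\le r\le k$ and $\nu_{r-1}=u_r=l_r=\nu_r$, so $w_{r-1}<w_r$. Also $e_{r+1}=0$, since $r$ is open. Hence, when the factor $\theta_r^{e_r}$ is reached, positions $r$ and $r+1$ still hold $w_{r-1}$ and $w_r$, and this factor has no effect. For each such block we may therefore redefine $e_r=1-p$ without changing the left side. The inequality $f_r\le e_r$ remains true.

  Next we check condition (i) of Lemma~\ref{lem:hecke}, using \eqref{e:exponents}. In type OO we have $(\tilde\jmath,\tilde q)=(d-j,p)$, and in type OC we have $\tilde\jmath=d-j+p$. In both types, each maximum equals $\chi(j=d,\ p=0)$. In type CC, each maximum equals $\chi(j=d)$. In type CO with $d=0$ we have $\tilde q=p$, and each maximum equals $1-p$.

  It remains to treat type CO with $d>0$. The blocks with $j=d$ have $m=0$, and $\iota,\varphi,\iota$ act on them by
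  \begin{equation}
    (d,p,q,0)\mapsto(d,p,q,0)\mapsto(0,q,p,0)\mapsto(0,q,0,p).
    \label{e:CO}
  \end{equation}
  These four images are all of the blocks with $\tilde\jmath=0$ and $\tilde q=0$. Since $\tau$ is a bijection, each maximum equals $\chi(j=d)$. This proves (i).

  For (ii), suppose $r-1$ and $r$ are active. If $r-1$ is open, then \eqref{e:exponents} and (i) give $e_r=0=\tilde f_{r-1}$ and $f_r=1=\tilde e_{r-1}$. If $r-1$ is closed, they give $e_r=1=\tilde f_{r-1}$. In that case $\mu_r=\nu_{r-1}$ and $\tilde\mu_{r-1}=\lambda_r$, so
  \[ f_r=\chi(\nu_{r-1}=\lambda_r,\ p=0) \qquad\text{and}\qquad \tilde e_{r-1}=\chi(\nu_{r-1}=\lambda_r,\ \tilde m=0), \]
  where $p$ and $\tilde m$ belong to block $r$. It suffices to show $\tilde m=p$. In type CC this is the definition of $\tau$. In type CO with $d>0$ it is \eqref{e:CO}. In type CO with $d=0$ we have $\tilde m=0$, and $p=0$ because $r$ is active. Lemma~\ref{lem:hecke} now applies.
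\end{proof}

With (F3) as a model, we make the following definition.

\begin{definition}
  \newword{Evacuation} on $\SVT_n(\lambda)$ is the map
  \[ \ev = t_1\,(t_2t_1)\cdots(t_{n-1}\cdots t_2t_1), \]
  where the rightmost factor acts first.
  \label{def:ev}
\end{definition}

By Proposition~\ref{prop:tau} and (F3), $\ev$ agrees with $\mathrm{evac}$ on semistandard tableaux. Fig.~\ref{fig:ev} carries out the computation for the running example.

\begin{figure}[ht]
  \begin{gather*}
    \ytableaushort{11{24},2{34}} \ \xrightarrow{\ t_2t_1\ }\
    \ytableaushort{11{34},2{34}} \ \xrightarrow{\ t_3\ }\
    \ytableaushort{1{13}{34},24} \\[1ex]
    \xrightarrow{\ t_1\ }\ \ytableaushort{1{23}{34},24} \ \xrightarrow{\ t_2\ }\
    \ytableaushort{12{234},34} \ \xrightarrow{\ t_1\ }\
    \ytableaushort{11{234},34}
  \end{gather*}
  \caption{\label{fig:ev}Evacuating the tableau $T$ of Fig.~\ref{fig:keys}. The result has weight $(2,1,2,2)$ and left permutation $4213=w(T)$.}
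\end{figure}

We organize the computation in a \newword{growth diagram}, in the manner of Fomin \cite{Fom99}. Its vertices are the pairs $(i,j)$ with $0\le i\le j\le n$, and the vertex $(i,j)$ carries a partition with $j-i$ parts. For $i<j$, a \newword{horizontal} edge $(i,j-1)\to(i,j)$ and a \newword{vertical} edge $(i+1,j)\to(i,j)$ each carry a marked strip between the partitions at their ends. There are two rules.
\begin{enumerate}
\item[(G1)] If $j=i+1$, then the two edges into $(i,j)$ carry the same strip.
\item[(G2)] If $j\ge i+2$, then the two paths from $(i+1,j-1)$ to $(i,j)$ are exchanged by $\tau$.
\end{enumerate}

Place $T=(\sigma_1,\ldots,\sigma_n)$ on the path $(0,0)\to(0,1)\to\cdots\to(0,n)$. The rules then determine the whole diagram, since the edges with first coordinate $i$ determine those with first coordinate $i+1$, together with the vertical edges between them, through $t_1,t_2,\ldots,t_{n-i-1}$ in turn. In particular, the path $(n,n)\to(n-1,n)\to\cdots\to(0,n)$ carries $\ev(T)$.

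Other paths are useful as well. An \newword{interval order} is an ordering $\pi=(\pi_1,\ldots,\pi_n)$ of $[n]$ in which every initial segment is an interval of integers. There are $2^{n-1}$ of them. Each one gives a path ending at $(0,n)$, whose $k$th edge ends at the vertex $(i,j)$ with $\{\pi_1,\ldots,\pi_k\}=\{i+1,\ldots,j\}$. By (G1), the choice of first edge does not matter. Let $\ev_\pi(T)\in\SVT_n(\lambda)$ be the tableau on this path.

For $S=(\sigma_1,\ldots,\sigma_n)$, define $w_\pi(S)$ by starting from the empty word and applying, for $k=1,\ldots,n$, the operator $R^{\pi_k}_{\sigma_k}$ if $\pi_k$ is larger than the preceding letters and $L^{\pi_k}_{\sigma_k}$ if it is smaller. For $k=1$ these two operators agree. The increasing order has $\ev_\pi=\mathrm{id}$ and $w_\pi=w$, and the decreasing order has $\ev_\pi=\ev$ and $w_\pi=v$.

\begin{theorem}
  For every interval order $\pi$, the map $\ev_\pi$ is a bijection of $\SVT_n(\lambda)$ satisfying
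  \[ \wt_k(\ev_\pi(T))=\wt_{\pi_k}(T) \qquad\text{and}\qquad w_\pi(\ev_\pi(T))=w(T). \]
  \label{thm:paths}
\end{theorem}

\begin{proof}
  Take a path that contains a vertical edge, and look at its first vertical edge. If this is the first edge of the path, replace it with the horizontal edge having the same endpoint. Otherwise it follows a horizontal edge, and we move these two edges across their square. Each move lowers the sum of the first coordinates of the vertices, and it changes the tableau on the path by the identity or by some $t_k$. Eventually we reach the path carrying $T$. Thus $\ev_\pi$ is a product of involutions $t_k$ that depends only on $\pi$, and so it is a bijection.

  By Proposition~\ref{prop:tau}, opposite edges of a square have equal weights. With (G1), this shows that the horizontal edge into $(i,j)$ has weight $\wt_j(T)$ and the vertical edge has weight $\wt_{i+1}(T)$. The first formula follows.

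  For the second, let $w^{i,i}$ be the empty word and set $w^{i,j}=R^j(w^{i,j-1})$, where $R^j$ uses the strip on the horizontal edge into $(i,j)$. Then $w^{i,j}$ is an ordering of $\{i+1,\ldots,j\}$, and $w^{0,n}=w(T)$. By Lemma~\ref{lem:sorted}, it is sorted for the partition at $(i,j)$. We claim that also $w^{i,j}=L^{i+1}(w^{i+1,j})$, where $L^{i+1}$ uses the strip on the vertical edge. For $j=i+1$ both sides are the one-letter word $j$. For $j\ge i+2$, induction on $j-i$, rule (G2) and Theorem~\ref{thm:local} give
  \[ w^{i,j}=R^jL^{i+1}(w^{i+1,j-1})=L^{i+1}R^j(w^{i+1,j-1})=L^{i+1}(w^{i+1,j}). \]
  So composing the operators along any path to $(0,n)$ gives $w(T)$.
\end{proof}

We can now prove that $\ev$ behaves like classical evacuation.

\begin{theorem}
  Evacuation is an involution of $\SVT_n(\lambda)$ that reverses the weight, preserves the excess, and satisfies
  \[ K_-(\ev(T))=K_+(T)^* \qquad\text{and}\qquad K_+(\ev(T))=K_-(T)^*. \]
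  \label{thm:ev}
\end{theorem}

\begin{proof}
  Since $\tau$ is an involution, the reflection $(i,j)\mapsto(n-j,n-i)$ takes growth diagrams to growth diagrams. It exchanges the paths carrying $T$ and $\ev(T)$, so $\ev$ is an involution. Theorem~\ref{thm:paths} for the decreasing order shows that $\ev$ reverses the weight, hence preserves the excess, and that
  \begin{equation}
    v(\ev(T))=w(T).
    \label{e:vw}
  \end{equation}

  Let $S\in\SVT_n(\lambda)$ and $P=\min S$. Applying \eqref{e:vw} to $\mathrm{evac}(P)$ gives $v(S)=v(P)=w(\mathrm{evac}(P))$. By Theorem~\ref{thm:right} and (F2),
  \[ \key(v(S)\lambda)=K_+(\mathrm{evac}(P))=K_-(P)^*=K_-(S)^*. \]
  Now take $S=\ev(T)$. By \eqref{e:vw} and Theorem~\ref{thm:right}, the left side is $K_+(T)$. This proves the first identity, and replacing $T$ with $\ev(T)$ proves the second.
\end{proof}

The known involutions could not have been used instead.

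\begin{remark}
  Let $n=3$, and consider
  \[ T=\ytableaushort{11,{23}}\ ,\qquad \ev(T)=\ytableaushort{{12}3,3}\ ,\qquad S=\ytableaushort{13,{23}}\ . \]
  The product in Definition~\ref{def:ev}, formed from the involutions of Ikeda and Shimazaki \cite{IS14}, sends $T$ to $S$. So does the Lusztig involution for the crystal of \cite{MPS21}, in which $T$ and $S$ are the highest and lowest elements of one component. However, $K_+(T)$ has columns $\{1,3\},\{1\}$, while $K_-(S)^*$ has columns $\{2,3\},\{2\}$. In fact $\ev(T)$ is the only one of the three tableaux of shape $(2,1)$ and weight $(1,1,2)$ with left key $K_+(T)^*$, so the extra entry is forced to change rows.
  \label{rem:others}
\end{remark}

%
\section{Rules for Lascoux polynomials}
%
\label{sec:lascoux}

Let $\partial_i f=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ interchanges $x_i$ and $x_{i+1}$.

\begin{definition}[\cite{Las04}]
  The \newword{Lascoux polynomial} of a weak composition $\alpha$ is $\las_\alpha=x^\alpha$ if $\alpha$ is weakly decreasing, and
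  \[ \las_\alpha=\partial_i\big(x_i(1+\beta x_{i+1})\,\las_{s_i\alpha}\big) \qquad\text{if } \alpha_i<\alpha_{i+1}. \]
\end{definition}

Setting $\beta=0$ gives the key polynomial $\kappa_\alpha$. From now on, $\alpha$ has length $n$ and $\lambda$ is its decreasing rearrangement.

For $S\in\SVT_n(\lambda)$, let $S^*$ be the filling obtained by replacing each entry $k$ with $n+1-k$, leaving it in its cell. The fillings $S^*$ are the \newword{reverse set-valued tableaux} with entries in $[n]$. The left key of $S^*$, as defined in \cite{SY23}, is the left key of the reverse tableau formed by its largest entries. As a sequence of column sets, it is $K_-(S^*)=K_-(S)^*$. The two families considered by Yu \cite{Yu23} and by Shimozono and Yu \cite{SY23} are
\begin{align*}
  \SVT(\alpha)&=\{T : T\in\SVT_n(\lambda),\ K_+(T)\le\key(\alpha)\},\\
  \RSVT(\alpha)&=\{S^* : S\in\SVT_n(\lambda),\ K_-(S^*)\le\key(\alpha)\}.
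\end{align*}

\begin{theorem}[\cite{SY23}, see also \cite{BSW20}]
  For every weak composition $\alpha$,
  \[ \las_\alpha=\sum_{Q\in\RSVT(\alpha)}\beta^{\ex(Q)}x^{\wt(Q)}. \]
  \label{thm:SY}
\end{theorem}

Yu proves the same formula with $\SVT(\alpha)$ in place of $\RSVT(\alpha)$ by means of crystal operators. The following solution to his problem gives a bijective proof.

\begin{theorem}
  For every weak composition $\alpha$, the map $T\mapsto\ev(T)^*$ is a bijection from $\SVT(\alpha)$ to $\RSVT(\alpha)$ that preserves weight and excess. Moreover, the left key of $\ev(T)^*$ equals the right key of $T$.
  \label{thm:yu}
\end{theorem}

\begin{proof}
  Each of $\ev$ and $*$ is a bijection that reverses the weight and preserves the excess. By Theorem~\ref{thm:ev}, $K_-(\ev(T)^*)=K_-(\ev(T))^*=K_+(T)$.
\end{proof}

The map does not depend on $\alpha$, and it also matches the tableaux whose key is exactly $\key(\alpha)$. Composing it with the bijection of Pan and Yu \cite{PY23} identifies $\SVT(\alpha)$ with the $K$-Kohnert diagrams of $\alpha$. The other paths through the growth diagram give further rules.

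\begin{corollary}
  For each of the $2^{n-1}$ interval orders $\pi$ of $[n]$,
  \[ \las_\alpha=\sum_{S}\beta^{\ex(S)}\,x_{\pi_1}^{\wt_1(S)}\cdots x_{\pi_n}^{\wt_n(S)}, \]
  where the sum is over those $S\in\SVT_n(\lambda)$ with $\key(w_\pi(S)\lambda)\le\key(\alpha)$.
  \label{cor:mixed}
\end{corollary}

\begin{proof}
  By Theorems~\ref{thm:right} and \ref{thm:paths}, the substitution $S=\ev_\pi(T)$ turns the right side into the sum of $\beta^{\ex(T)}x^{\wt(T)}$ over $T\in\SVT(\alpha)$. This sum is $\las_\alpha$ by Theorems~\ref{thm:SY} and \ref{thm:yu}.
\end{proof}

We turn to the polyhedral rule. The \newword{Gelfand--Zetlin polytope} $\GZ(\lambda)$ consists of the real arrays $(y^k_r)_{1\le r\le k\le n}$ with $y^n=\lambda$ and $y^k_r\ge y^{k-1}_r\ge y^k_{r+1}$. For a set $D$ of pairs $(r,k)$ with $1\le r<k\le n$, the \newword{dual Kogan face} $F_D$ is cut out by the equations
\[ y^{k-1}_r=y^k_r \qquad\text{for } (r,k)\in D. \]
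The \newword{word} of $D$ lists the simple transpositions $s_{n-k+r}$ for $(r,k)\in D$, ordered by increasing $k$ and then by increasing $r$. Let $w_0$ be the longest permutation. For $w\in S_n$, let $\Gamma_w$ be the union of the faces $F_D$ for which the word of $D$ is a reduced word for $w_0w$. Conventions for indexing these unions vary. With ours, the integer points of $\Gamma_w$ generate $\kappa_{w\lambda}$ \cite{KST12}.

Presnova and Smirnov \cite{PS24} subdivide $\GZ(\lambda)$ into cells, single out the \emph{efficient} ones, and express $\las_{w\lambda}$ as a sum of monomials over the efficient cells contained in $\Gamma_w$. Smirnov \cite[Theorem~A]{Smi26} gives a bijection $T\mapsto C_T$ from $\SVT_n(\lambda)$ to the efficient cells, under which the monomial of $C_T$ is $\beta^{\ex(T)}x^{\wt(T)}$. In the notation of Proposition~\ref{prop:strips}, the cell $C_T$ is indexed by the integer point $\nu=(\nu^k_r)$, with the entry $\nu^{k-1}_r$ left unencircled exactly when $r\in U_k$.

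We need only the following properties. They are contained in \cite[Lemma~4.1.8, Construction~4.2.1, Theorem~4.3.1]{PS24}, which are restated in \cite[Section~2.3]{Smi26}. In (C2) and (C3) we assume $r<k$.
\begin{enumerate}
\item[(C1)] The cell $C_T$ is a convex subset of $\GZ(\lambda)$ of dimension $\ex(T)$.
\item[(C2)] If $r\notin U_k$, then at least one of the equations $y^{k-1}_r=y^k_r$, $y^{k-1}_r=y^k_{r+1}$, $y^{k-1}_r=\nu^{k-1}_r$ holds both on all of $C_T$ and at the point $\nu$. When $\nu^{k-1}_r=\nu^k_r$, the first one does.
\item[(C3)] If $r\in U_k$ and $\nu^{k-1}_r=\nu^k_r$, then $y^{k-1}_r<y^k_r$ on $C_T$.
\end{enumerate}

\begin{lemma}
  For $r<k$, the equation $y^{k-1}_r=y^k_r$ holds on all of $C_T$ if and only if the letter $k$ does not occur in row $r$ of $T$.
  \label{lem:cell}
\end{lemma}

\begin{proof}
  The letter $k$ is absent from row $r$ exactly when $\nu^{k-1}_r=\nu^k_r$ and $r\notin U_k$. In that case the equation holds by (C2).

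  For the converse, choose one equation from (C2) for each pair $(r,k)$ with $r\notin U_k$. Each chosen equation expresses $y^{k-1}_r$ as a constant or as a coordinate of $y^k$. Together with $y^n=\lambda$, they therefore define an affine space of dimension $\sum_k|U_k|=\ex(T)$. This space contains $C_T$ and $\nu$, and by (C1) it is the affine span of $C_T$. Hence if $y^{k-1}_r=y^k_r$ holds on $C_T$, then it holds at $\nu$, and (C3) forces $r\notin U_k$.
\end{proof}

Let $D(T)$ be the set of pairs $(r,k)$ for which $C_T$ lies in the hyperplane $y^{k-1}_r=y^k_r$. Recall that the \newword{Demazure product} of a word of simple transpositions is formed by multiplying from left to right and skipping each letter that would decrease the length. Let $\delta(T)$ be the Demazure product of the word of $D(T)$. The next theorem answers the question posed at the end of \cite{Smi26}.

\begin{theorem}
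  For $T\in\SVT_n(\lambda)$ we have $K_+(T)=\key(w_0\delta(T)\lambda)$. For every $w\in S_n$,
  \[ C_T\subseteq\Gamma_w \qquad\text{if and only if}\qquad K_+(T)\le\key(w\lambda). \]
  Thus $T\mapsto C_T$ restricts to a bijection from $\SVT(w\lambda)$ to the set of efficient cells contained in $\Gamma_w$.
  \label{thm:smirnov}
\end{theorem}

\begin{proof}
  In computing $w(T)$, we may put all of the letters in place at the outset and start from the word $w_0=n\cdots21$. The operator $R^k_{\sigma_k}$ then acts on the last $k$ positions, so its factor $\theta_r$ becomes $\theta_{n-k+r}$. By Lemma~\ref{lem:cell}, this factor is present exactly when $(r,k)\in D(T)$. So we apply to $w_0$ the sorting operators indexed by the word of $D(T)$. The operator $\theta_i$ sends $w_0u$ to $w_0us_i$ if $us_i$ is longer than $u$, and fixes it otherwise. Hence $w(T)=w_0\delta(T)$, and the first claim is Theorem~\ref{thm:right}.

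  A convex set that is covered by finitely many affine subspaces lies in one of them. By (C1), it follows that $C_T\subseteq\Gamma_w$ if and only if $C_T$ lies in one of the faces forming $\Gamma_w$. This means that the word of $D(T)$ contains a reduced word for $w_0w$ as a subword. By \cite[Lemma~3.4]{KM04}, that happens if and only if $\delta(T)\ge w_0w$ in Bruhat order, or equivalently $w(T)\le w$.

  By the tableau criterion \cite[Theorem~2.6.3]{BB05}, if $u\le w$ then for every $\ell$ the set $\{u_1,\ldots,u_\ell\}$ is entrywise at most $\{w_1,\ldots,w_\ell\}$. Conversely, to conclude $u\le w$ it suffices to have this comparison at the descents $\ell$ of $u$. Since $w(T)$ is $\lambda$-sorted, each of its descents $\ell$ satisfies $\lambda_\ell>\lambda_{\ell+1}$, and so is a column length of $\lambda$. Therefore $w(T)\le w$ if and only if $\key(w(T)\lambda)\le\key(w\lambda)$.
\end{proof}

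\begin{example}
  For the tableau in Fig.~\ref{fig:keys}, the letter $3$ is absent from row $1$ and the letter $4$ is absent from row $3$. Thus $D(T)=\{(1,3),(3,4)\}$, whose word is $s_2s_3$. We get $w_0s_2s_3=4213$, as in Example~\ref{ex:RL}.
\end{example}

By Theorems~\ref{thm:yu} and \ref{thm:smirnov}, the rules of Shimozono and Yu, of Yu, and of Presnova and Smirnov agree term by term, so that any one of them implies the other two. When the excess is zero, Theorem~\ref{thm:ev} reduces to the classical behavior of keys under evacuation, and Theorem~\ref{thm:smirnov} to the description of Demazure crystals by dual Kogan faces \cite{Fuj22}.

There is one more set-valued rule, conjectured by Pechenik and Scrimshaw \cite{PS22} and proved by Buciumas, Scrimshaw and Weber \cite{BSW20}, in which the key of a tableau is defined by first applying the Lusztig involution and then taking smallest entries. Remark~\ref{rem:others} shows that this key differs from Yu's. Theorem~\ref{thm:ev} shows that the two definitions agree once the Lusztig involution is replaced by $\ev$.

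\end{document}
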